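\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{mathtools,amsfonts,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\title{On sums of nonlinear accretive operators on $L_q$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove a nonlinear theorem of Dore--Venni type. A sum of
  completely accretive operators forming acute angles in $L_2$, such
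  as local or nonlocal $p_i$-Laplacians acting on different variables,
  is $m$-accretive in $L_q$ for $1<q\leq 2$ without taking any
  closure. The summands are controlled by the sum with the same
  optimal constant $1/(q-1)$ as for the Laplacian. The theorem fails
  for every $q>2$. For the anisotropic $p$-Laplace equation with
  arbitrary exponents we obtain the same estimate on all bounded
  convex domains, as well as distributional solutions for all $L_1$
  data on all bounded domains. The proofs combine monotonicity,
  Jensen's inequality for resolvents, an auxiliary equation with
  discontinuous absorption, and weak compactness in $L_1$.
\end{abstract}


\section{Introduction}
This paper deals with equations of the form
\begin{equation}
  \label{eq:0}
  A_1u + \cdots + A_nu \ni f,
\end{equation}
where $A_1,\ldots,A_n$ are nonlinear $m$-accretive operators on an
$L_q$ space, and with the question whether $f \in L_q$ forces each term
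on the left-hand side to belong to $L_q$. The model case is the
anisotropic (or orthotropic) equation
\begin{equation}
  \label{eq:ani}
  -\sum_{i=1}^n \partial_i\sigma_i = f \ \text{ in } D, \qquad
  \sigma_i = \abs{\partial_iu}^{p_i-2}\partial_iu, \qquad
  u=0 \ \text{ on } \partial D,
\end{equation}
with exponents $p_i \in (1,\infty)$ that are not related in any way.
If all $p_i$ equal $2$, the question is answered by the
Calder\'on--Zygmund inequality. For a large class of nonlinear
diffusions acting on different variables, we show that the answer is
positive if $1<q\leq 2$, and that the best constant is the one of the
Laplacian. For every $q>2$, in contrast with the linear theory, the
answer is negative already for \eqref{eq:ani} on a square, with bounded
$f$ and suitable $p_1=p_2$. At the endpoint $q=1$, where the linear
estimate fails too, we show that the fluxes $\sigma_i$ are still
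integrable. The statements are in Section~\ref{sec:main}.

Our approach is to compare $u$ with the solution $v$ to
\begin{equation}
  \label{eq:aux}
  A_1v + \cdots + A_nv + \tau \sgn(v-u) \ni 0, \qquad \tau>0.
\end{equation}
The functions $A_iv$ are estimated in $L_2$. Accretivity in $L_1$
controls both the size of the set $\{u \neq v\}$ and the differences
$A_iu-A_iv$ outside it. These three bounds fit exactly into a special
function of Burkholder, so that nothing is lost in the constant.

Sums of commuting \emph{linear} operators are well understood, thanks
to the work of Da Prato and Grisvard \cite{DPG}, Dore and Venni
\cite{DV}, and Kalton and Weis \cite{KW}. For nonlinear operators on
Hilbert spaces the basic result is due to Brezis, Crandall and Pazy
\cite{BCP} (see also \cite[Chapter~IV]{Bre}): the sum of two maximal
monotone operators is maximal monotone if they form an acute angle. The
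Banach space version of this criterion (see \cite[Chapter~II]{Bar})
measures the angle through the duality map. It applies when one summand
is an evaluation operator, but it forces
$\norm{A_2u} \leq \norm{A_1u+A_2u}$, which is false for
$A_i=-\partial_i^2$ on $L_q(\R^2)$ if $q$ is close to $1$. We are not
aware of any earlier result for $q \neq 2$ that covers the sum of two
degenerate nonlinear diffusions.

For isotropic equations of $p$-Laplace type, Cianchi and Maz'ya
\cite{CM} proved that $f \in L_2$ implies that the whole gradient of
the flux is in $L_2$. This is extended to uniformly elliptic
anisotropies in \cite{ACCFM}. No such statement can hold for
\eqref{eq:ani} with general exponents, whatever $q>1$ is
(Remark~\ref{rmk:flux}); see \cite{BBL} for the known regularity theory
and further references. For $f \in L_1$, the gradient estimates of
Boccardo, Gallou\"et and Marcellini \cite{BGM} make $\sigma_i$
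integrable provided that $p_i<\bar p(n-1)/(n-\bar p)$, where
$\bar p<n$ is the harmonic mean of the exponents. We need no condition
of this kind.

The idea of replacing the Calder\'on--Zygmund decomposition by an
obstacle-type problem such as \eqref{eq:aux} is not ours. It is used by
Ouyang, Spector and Stockdale \cite{OSS} for the Riesz transforms. It
is developed for linear operators in \cite{BSdec}, which includes sharp
second-order estimates and a control of nonlocal contributions, and
where it is named after Brezis and Strauss \cite{BS}. The closest
nonlinear work is that of De Filippis, Kuusi and Mingione \cite{DKM},
who combine a decomposition of this kind with a quadratic estimate to
treat equations of $p$-Laplace type. What we add is the sharp theorem
for sums of nonlinear, possibly nonlocal and multivalued operators, its
version for \eqref{eq:ani} on convex domains, the $L_1$ estimate of the
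flux, and the counterexample.

Section~\ref{sec:prelim} contains background material and the basic
inequality, and Section~\ref{sec:main} the main results. The abstract
theorems are proved in Section~\ref{sec:sums}. Weak and strong
solutions to \eqref{eq:ani} are treated in Sections~\ref{sec:weak} and
\ref{sec:strong}, and the case $q>2$ in Section~\ref{sec:ce}.


\section{Preliminaries}
\label{sec:prelim}
In this section $(Y,\mu)$ is a finite measure space,
$L_q:=L_q(Y,\mu)$ with norm $\norm{\cdot}_q$, and $\ip{\cdot}{\cdot}$
is the scalar product of $L_2$. We write $T_K$ for the truncation at
height $K$, and $\sgn$ for the sign graph, with $\sgn 0=[-1,1]$. The
symbol $\lesssim$ denotes inequality up to a constant factor.

\subsection{Convex functions and uniform integrability}
Let $\cJ$ be the set of convex lower semicontinuous functions
$j:\R \to [0,\infty]$ with $j(0)=0$. The conjugate $j^*$ satisfies
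$st \leq j(s)+j^*(t)$, with equality precisely when
$t \in \partial j(s)$.

A sequence $(g_k) \subset L_1$ is uniformly integrable if and only if
$\sup_k \int (\abs{g_k}-K)^+\,d\mu \to 0$ as $K \to \infty$. It then
has a weakly convergent subsequence (Dunford--Pettis), and it converges
in $L_1$ if it converges in measure (Vitali).

\subsection{Completely accretive operators}
\label{ssec:ca}
The facts recalled here can be found in \cite{Bar,BC,Bre}. Let $A$ be
maximal monotone on $L_2$, with resolvent
$J_\lambda:=(I+\lambda A)^{-1}$ and Yosida approximation
$A_\lambda:=(I-J_\lambda)/\lambda$. Then $A_\lambda$ is monotone and
Lipschitz continuous, and $A_\lambda v \in AJ_\lambda v$. If
$A=\partial\varphi$, then $A_\lambda$ is the gradient of the convex
function
\[
  \varphi_\lambda(v) := \inf_{w \in L_2}
  \Bigl( \varphi(w) + \frac{1}{2\lambda}\norm{v-w}_2^2 \Bigr).
\]
The sum of a maximal monotone operator and an everywhere defined,
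Lipschitz continuous, strongly monotone one is surjective.

For $1<q<\infty$, an operator $A$ on $L_q$ is accretive if
$\int (g-g')\abs{v-v'}^{q-2}(v-v')\,d\mu \geq 0$ whenever $g \in Av$
and $g' \in Av'$, or equivalently if its resolvents are contractions.
It is $m$-accretive if moreover $I+A$ is surjective. Sums of accretive
operators on $L_q$ are accretive, and $m$-accretive operators are
strongly-weakly closed.

We denote by $\cA(Y)$ the class of maximal monotone operators $A$ on
$L_2$ with $0 \in A0$ that are \emph{completely accretive} in the sense
of B\'enilan and Crandall \cite{BC}, that is,
\begin{equation}
  \label{eq:jensen}
  \int j(J_\lambda v - J_\lambda w)\,d\mu \leq \int j(v-w)\,d\mu
  \qquad \forall\, v,w \in L_2,\ j \in \cJ,\ \lambda>0.
\end{equation}
For linear $A$ this is the integrated form of Jensen's inequality for
sub-Markovian resolvents (cf.\ \cite{BS} and \cite[\S6]{Mar}). For
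$A \in \cA(Y)$, let $A^{(q)}$ be the closure of $A$ in
$L_q \times L_q$ if $1<q\leq 2$, and $A \cap (L_q \times L_q)$ if
$q>2$. By \eqref{eq:jensen}, $A^{(q)}$ is $m$-accretive on $L_q$.

If $Y=Y_1 \times Z$ and $B \in \cA(Y_1)$, the \emph{lifting} $A$ of $B$
is defined by: $g \in Av$ if $v,g \in L_2(Y)$ and
$g(\cdot,z) \in Bv(\cdot,z)$ for a.a.\ $z$. Its resolvent is that of
$B$ applied for each fixed $z$, hence $A \in \cA(Y)$. If
$B=\partial\varphi$, then $A=\partial\Phi$ with
$\Phi(v):=\int_Z \varphi(v(\cdot,z))\,dz$.

\subsection{Burkholder's function}
For $x,y \geq 0$ let
\[
  U(x,y) :=
  \begin{cases}
    y^2-x^2, & x+y \leq 1,\\
    1-2x, & x+y>1.
  \end{cases}
\]
This function and the majorization in (e) below are due to Burkholder
\cite{Bur}. For the integration in $\tau$ see \cite{Ose}.
\begin{lemma}
  \label{lm:U}
  The function $U$ has the following properties:
  \begin{itemize}
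  \item[\emph{(a)}] $U(x,y) \leq 1-2x$;
  \item[\emph{(b)}] $U(x,y) \leq y^2-x^2$ if $x \leq 1$;
  \item[\emph{(c)}]
    $\abs{U(x,y)-U(x',y')} \leq 2\max(\abs{x-x'},\abs{y-y'})$;
  \item[\emph{(d)}] $U(x,y) \geq \frac12 1_{\{y>1\}} - 2\min(x,x^2)$;
  \item[\emph{(e)}] if $1<q<2$ and $c:=1/(q-1)$, there is $N_q>0$ such
    that
    \[
      y^q - c^qx^q \leq
      N_q \int_0^\infty \tau^{q-1} U(x/\tau,y/\tau)\,d\tau,
    \]
    and the same integral with $\abs{U}$ in place of $U$ is
    $\lesssim (x+y)^q$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Since $1-2x=(1-x)^2-x^2$, the function $U$ is continuous, and (a) and
  (b) hold. Off the line $x+y=1$ one has
  $\abs{\partial_xU}+\abs{\partial_yU} \leq 2$, which gives (c).
  Property (d) follows from $1-2x \geq -x^2$ and
  $1-2x \geq \frac12-2x^2$.

  Splitting the integral in (e) at $\tau=x+y$ gives the bound for
  $\abs{U}$, and shows that the integral equals
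  \[
    \frac{2}{q(2-q)}\,(x+y)^{q-1}(y-cx).
  \]
  By homogeneity it is then enough to prove that
  \[
    \psi(x):=(1-x)^q-c^qx^q \leq q^{2-q}(1-x-cx), \qquad 0 \leq x \leq 1.
  \]
  The right-hand side is the tangent to $\psi$ at $x_0=1-1/q$. As
  $\psi''$ is increasing and $\psi''(x_0)<0$, there is $x_1>x_0$ such
  that $\psi$ is concave on $[0,x_1]$ and convex on $[x_1,1]$. So only
  $x=1$ has to be checked. There the inequality reads
  $q^{2-q}(q-1)^{q-1} \leq 1$, and it follows from the inequality of
  the means, because $(2-q)q+(q-1)^2=1$.
\end{proof}

\subsection{An estimate for decomposable families}
We say that $g_1,\ldots,g_n \in L_q$ satisfy $(\mathrm{S}_q)$ if
\begin{equation}
  \tag{$\mathrm{S}_q$}
  \norm[\Big]{\sum_{i=1}^n g_ie_i}_q \leq
  \frac{1}{q-1}\,\norm[\Big]{\sum_{i=1}^n g_i}_q
\end{equation}
for all vectors $e_1,\ldots,e_n$ in the closed Euclidean unit ball of
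$\R^n$. The left-hand side can thus be the norm of a single $g_i$, of
$\sum \pm g_i$, or of $(\sum g_i^2)^{1/2}$.

\begin{defi}
  \label{def:dec}
  A family $g_1,\ldots,g_n \in L_2$ is \emph{decomposable} if for every
  $\tau>0$ there are a measurable function $w$ and
  $h_1,\ldots,h_n \in L_2$ such that
  \begin{itemize}
  \item[\emph{(i)}] $\ip{h_i}{h_l} \geq 0$ for all $i,l$;
  \item[\emph{(ii)}] $\sum_i h_i \in \tau\sgn w$ a.e.;
  \item[\emph{(iii)}] $\int_{\{w=0\}} \abs{g_i-h_i}\,d\mu \leq
    \int_{\{w \neq 0\}} (g_i-h_i)\sgn w\,d\mu$ for all $i$.
  \end{itemize}
\end{defi}
For $K>0$ and $x \geq 0$ set
$\Theta_K(x):=\int_K^\infty \min(x/\tau,x^2/\tau^2)\,d\tau$. This
function is increasing in $x$, decreases to zero as $K \to \infty$, and
satisfies $\Theta_1(x) \leq x(1+\log^+x)$.
\begin{prop}
  \label{prop:key}
  A decomposable family satisfies $(\mathrm{S}_q)$ for all
  $1<q\leq 2$. Moreover, with $f:=\sum_i g_i$,
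  \begin{equation}
    \label{eq:tail}
    \int (\abs{g_i}-K)^+\,d\mu \leq 4\int \Theta_K(\abs{f})\,d\mu
    \qquad \forall\, K>0,\ i=1,\ldots,n.
  \end{equation}
\end{prop}
\begin{proof}
  Let $G:=\sum g_ie_i$. We claim that
  \begin{equation}
    \label{eq:U}
    \int U(\abs{f}/\tau,\abs{G}/\tau)\,d\mu \leq 0
    \qquad \forall\,\tau>0.
  \end{equation}
  Dividing all functions by $\tau$, we may take $\tau=1$. Set
  \[
    h:=\sum h_i, \quad H:=\sum h_ie_i, \quad
    r:=\sum \abs{g_i-h_i}, \quad E:=\{w \neq 0\}.
  \]
  By (i),
  $\norm{H}_2^2=\sum_{i,l}(e_i \cdot e_l)\ip{h_i}{h_l} \leq
  \norm{h}_2^2$. By (ii), $\abs{h} \leq 1$, and $h=\sgn w$ on $E$.
  Together with (iii), summed over $i$, this gives
  \[
    \int_{Y \setminus E} (\abs{H}^2-h^2)\,d\mu \leq \mu(E), \qquad
    \int_{Y \setminus E} r\,d\mu \leq \int_E (\abs{f}-1)\,d\mu.
  \]
  Since $\abs{f-h} \leq r$ and $\abs{G-H} \leq r$, parts (c) and (b) of
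  Lemma~\ref{lm:U} yield $U(\abs{f},\abs{G}) \leq \abs{H}^2-h^2+2r$. We
  use this bound outside $E$ and part (a) on $E$:
  \[
    \int U(\abs{f},\abs{G})\,d\mu \leq
    \mu(E) + 2\int_E (\abs{f}-1)\,d\mu + \int_E (1-2\abs{f})\,d\mu = 0.
  \]
  This proves \eqref{eq:U}. Part (e) and Fubini's theorem now give
  $(\mathrm{S}_q)$ for $q<2$, and $(\mathrm{S}_2)$ follows as
  $q \to 2$. By part (d),
  \[
    \mu(\abs{G}>\tau) \leq 4\int \min(\abs{f}/\tau,f^2/\tau^2)\,d\mu,
  \]
  and integration over $\tau>K$ gives \eqref{eq:tail}.
\end{proof}


\section{Main results}
\label{sec:main}
Let $(Y,\mu)$ be a finite measure space. We consider operators
$A_1,\ldots,A_n \in \cA(Y)$ subject to the classical acute angle
condition, which involves only the space $L_2$:
\begin{itemize}
\item[(H)] $\ip{A_{i,\lambda}v}{A_{l,\lambda}v} \geq 0$ for all
  $v \in L_2$, $\lambda>0$ and $i,l=1,\ldots,n$.
\end{itemize}

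\begin{thm}
  \label{thm:sum}
  Let $1<q\leq 2$, and let $A_1,\ldots,A_n \in \cA(Y)$ satisfy
  \emph{(H)}. Then the algebraic sum $A:=A_1^{(q)}+\cdots+A_n^{(q)}$ is
  $m$-accretive on $L_q$. Moreover, whenever $f \in Au$, there exist
  $g_i \in A_i^{(q)}u$ with $\sum_i g_i=f$ that satisfy
  $(\mathrm{S}_q)$.
\end{thm}

Condition (H) is automatic for many operators acting on different
variables. A \emph{two-point functional} on $L_2(Y)$ is a functional
\[
  v \mapsto \int_{Y \times Y} j\bigl(y,y',v(y)-v(y')\bigr)\,d\kappa(y,y')
  + \int_Y j_0(y,v(y))\,d\mu(y),
\]
where $j$ and $j_0$ are jointly measurable and belong to $\cJ$ as
functions of their last argument, and $\kappa$ is a finite measure
whose marginals are absolutely continuous with respect to $\mu$.
\begin{defi}
  A functional $\varphi:L_2(Y) \to [0,\infty]$ is a \emph{difference
    functional} if it is the pointwise limit of a sequence of two-point
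  functionals $\varphi^k \leq \varphi$.
\end{defi}
Such a functional is convex and lower semicontinuous. By convexity of
$j$ and $j_0$,
\[
  \varphi\bigl(v+\theta(w-v)\bigr)+\varphi\bigl(w-\theta(w-v)\bigr)
  \leq \varphi(v)+\varphi(w)
\]
whenever $\theta(0)=0$ and $0 \leq \theta' \leq 1$. By
\cite[\S7]{BC}, this implies $\partial\varphi \in \cA(Y)$.

On a bounded open set $O \subset \R^d$, the energy of the fractional
$p$-Laplacian is a two-point functional. Difference quotients show that
$\int j(\partial_ev)$ is a difference functional for every unit vector
$e$ and every superlinear $j \in \cJ$. Averaging the quotients over
$e$, the same is true of $\int \abs{\nabla v}^p$, $1<p<\infty$, and of
the total variation. In each case one may integrate over $O$ (Neumann
condition), or extend $v$ by zero and integrate over $\R^d$ (Dirichlet
condition).

\begin{thm}
  \label{thm:prod}
  Let $Y=Y_1 \times \cdots \times Y_n$ be a product of finite measure
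  spaces, and let $A_i$ be the lifting of $B_i \in \cA(Y_i)$. Assume
  that every $B_i$, with at most one exception, is the subdifferential
  of a difference functional. Then \emph{(H)} holds, and so do the
  conclusions of Theorem~\ref{thm:sum}.
\end{thm}
For instance, let $B \in \cA(Y_1)$ be \emph{arbitrary} and
$1<q\leq 2$. The second-order equation $-u''+Bu+u \ni f$ on $(0,T)$,
with Dirichlet or Neumann conditions, then has a solution with
$u'' \in L_q((0,T) \times Y_1)$ for every $f$ in this space.
Theorems~\ref{thm:sum} and \ref{thm:prod} are proved in
Section~\ref{sec:sums}.

\medskip

For equation \eqref{eq:ani} the domain need not be a product. Let
$D \subset \R^n$, $n \geq 2$, be open and bounded, and let $\ell_i$ be
its width in the $i$-th coordinate direction. Let $p_i \in (1,\infty)$
and $a_i(s):=\abs{s}^{p_i-2}s$, and let $V$ be the completion of
$C_c^\infty(D)$ in the norm $\sum_i \norm{\partial_iv}_{p_i}$. For
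$f \in L_\infty(D)$ there is, by convex minimization, a unique
$u \in V$ such that, with $\sigma_i:=a_i(\partial_iu)$,
\begin{equation}
  \label{eq:en}
  \int_D \sigma \cdot \nabla v = \int_D fv \qquad \forall\, v \in V.
\end{equation}
We call $(u,\sigma)$ the \emph{energy solution}. For unbounded data we
use three notions of solution, according to the regularity of $\sigma$.
\begin{defi}
  Let $f \in L_1(D)$. A pair $(u,\sigma)$ is a \emph{generalized
    solution} to \eqref{eq:ani} if it is the limit in measure of energy
  solutions whose data $f_k \in L_\infty(D)$ converge to $f$ in
  $L_1(D)$. It is a \emph{weak solution} if, in addition,
  $\sigma \in L_1(D)^n$ and $-\dv\sigma=f$ in the sense of
  distributions. A weak solution is a \emph{strong solution} if
  $\partial_i\sigma_i \in L_1(D)$ for each $i$.
\end{defi}

\begin{thm}
  \label{thm:weak}
  For every $f \in L_1(D)$ there is a unique generalized solution to
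  \eqref{eq:ani}. For all $K>0$ one has $T_Ku \in V$ and
  $\sigma_i=a_i(\partial_iT_Ku)$ a.e.\ on $\{\abs{u}<K\}$. Moreover,
  $(u,\sigma)$ is a weak solution, and
  \begin{equation}
    \label{eq:L1}
    \norm{\sigma_i}_1 \leq \ell_i \norm{f}_1, \qquad i=1,\ldots,n.
  \end{equation}
\end{thm}
Only the last sentence is new. The proof is in Section~\ref{sec:weak}.

\begin{thm}
  \label{thm:strong}
  Assume that $D$ is convex and that
  $\abs{f}\log^+\abs{f} \in L_1(D)$. Then the generalized solution to
  \eqref{eq:ani} is a strong solution. If $f \in L_q(D)$ with
  $1<q\leq 2$, then the functions $g_i:=-\partial_i\sigma_i$ satisfy
  $(\mathrm{S}_q)$. In particular,
  \[
    \norm[\Big]{\Bigl(\sum_{i=1}^n
      \abs[\big]{\partial_i(\abs{\partial_iu}^{p_i-2}\partial_iu)}^2
      \Bigr)^{1/2}}_q \leq \frac{1}{q-1}\,\norm{f}_q.
  \]
\end{thm}
This is proved in Section~\ref{sec:strong}. The constant in
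$(\mathrm{S}_q)$ cannot be lowered in Theorems~\ref{thm:sum},
\ref{thm:prod} and \ref{thm:strong}. Indeed, by Geiss,
Montgomery-Smith and Saksman \cite{GMS}, the best constant in
$\norm{\partial_1^2v-\partial_2^2v}_q \leq C\norm{\Delta v}_q$,
$v \in C_c^\infty(\R^2)$, is $1/(q-1)$ for $1<q\leq 2$. By scaling, the
supports can be taken in any given open set.

The range of $q$ is also optimal, as we show in Section~\ref{sec:ce}.
\begin{thm}
  \label{thm:ce}
  Let $D=(-3,3)^2$ and $p_1=p_2=p \in (1,2)$. There exists
  $f \in L_\infty(D)$, vanishing near the origin, whose energy solution
  satisfies $u \in C^1(\overline{D})$ and
  \[
    \partial_1\sigma_1 \notin L_q(D) \qquad
    \text{for all } q \geq \frac{2}{2-p}.
  \]
  Consequently, for every $q>2$, the estimate of
  Theorem~\ref{thm:strong} fails with any constant when $p$ is close to
  $1$, and the sum in Theorem~\ref{thm:prod} need not be $m$-accretive
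  on $L_q$.
\end{thm}

\begin{rmk}
  \label{rmk:flux}
  The off-diagonal derivatives of $\sigma$ cannot be included in
  Theorem~\ref{thm:strong}. The function $u=x_1x_2$ solves the equation
  with $f=0$, but $\partial_2\sigma_1=(p_1-1)\abs{x_2}^{p_1-2}$ is not
  locally in $L_q$ if $(2-p_1)q \geq 1$.
\end{rmk}


\section{Sums of completely accretive operators}
\label{sec:sums}
\subsection{A priori estimates}
\begin{prop}
  \label{prop:yos}
  Under the hypotheses of Theorem~\ref{thm:sum}, the functions
  $A_{i,\lambda}u$, $i=1,\ldots,n$, satisfy $(\mathrm{S}_q)$ for all
  $u \in L_2$ and $\lambda>0$.
\end{prop}
\begin{proof}
  Let $\varepsilon>0$, $C_0:=\varepsilon I$, and $C_i:=A_{i,\lambda}$
  for $i \geq 1$. We show that the family $g_i:=C_iu$, $i=0,\ldots,n$,
  is decomposable. The claim then follows from
  Proposition~\ref{prop:key}, taking $e_0=0$ and letting
  $\varepsilon \to 0$.

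  Fix $\tau>0$. The operator $\sum_i C_i$ is Lipschitz continuous and
  strongly monotone, and $v \mapsto \tau\sgn(v-u)$ is maximal monotone
  on $L_2$. Hence there exists $v \in L_2$ such that
  \[
    \sum_{i=0}^n C_iv + \tau\sgn(v-u) \ni 0.
  \]
  With $w:=u-v$ and $h_i:=C_iv$, this is condition (ii) of
  Definition~\ref{def:dec}. Condition (i) follows from (H) and from
  $\ip{v}{C_iv} \geq 0$. Condition (iii) is clear for $i=0$. For
  $i \geq 1$ set $d:=g_i-h_i$, so that
  $w-\lambda d=J_{i,\lambda}u-J_{i,\lambda}v$. By \eqref{eq:jensen}
  with $j=\abs{\cdot}$,
  \[
    \norm{w}_1 \geq \norm{w-\lambda d}_1 \geq
    \int_{\{w \neq 0\}} (\abs{w}-\lambda d\sgn w)\,d\mu
    + \lambda \int_{\{w=0\}} \abs{d}\,d\mu,
  \]
  which is (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}
As $A$ is accretive, the inclusion $u+Au \ni F$ has at most one
solution. It therefore suffices to find, for each $F \in L_q$, a
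function $u$ and $g_i \in A_i^{(q)}u$ that satisfy $u+\sum g_i=F$ and
$(\mathrm{S}_q)$. The last assertion of the theorem then follows with
$F=u+f$.

\smallskip\noindent
\textsc{Step 1.} Let $F \in L_2$, and let $u_\lambda$ solve
\[
  u_\lambda+\sum_i g_{i,\lambda}=F, \qquad
  g_{i,\lambda}:=A_{i,\lambda}u_\lambda.
\]
The terms on the left have pairwise nonnegative scalar products, so
$\sum_i \norm{g_{i,\lambda}}_2^2 \leq \norm{F}_2^2$. Since
$g_{i,\lambda} \in A_i(u_\lambda-\lambda g_{i,\lambda})$, monotonicity
gives
\[
  \norm{u_\lambda-u_{\lambda'}}_2^2 \leq
  -\sum_i \ip{g_{i,\lambda}-g_{i,\lambda'}}%
  {\lambda g_{i,\lambda}-\lambda' g_{i,\lambda'}}
  \leq 2(\lambda+\lambda')\norm{F}_2^2.
\]
Thus $u_\lambda \to u$ in $L_2$ as $\lambda \to 0$. Along a subsequence
$g_{i,\lambda} \to g_i$ weakly in $L_2$, and $g_i \in A_iu$ by
strong-weak closedness. The sum $\sum_i g_{i,\lambda}=F-u_\lambda$
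converges strongly, hence $(\mathrm{S}_q)$ passes from
Proposition~\ref{prop:yos} to the limit.

\smallskip\noindent
\textsc{Step 2.} Let $F \in L_q$, choose $F_k \in L_2$ converging to
$F$ in $L_q$, and let $u_k$, $g_{i,k}$ be given by Step~1. By
accretivity $\norm{u_k-u_l}_q \leq \norm{F_k-F_l}_q$, so $u_k \to u$ in
$L_q$. By $(\mathrm{S}_q)$ each sequence $(g_{i,k})_k$ is bounded in
$L_q$. Along a subsequence it converges weakly to some $g_i$, and
$g_i \in A_i^{(q)}u$. The equation and $(\mathrm{S}_q)$ pass to the
limit as in Step~1. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:prod}}
Let $i \neq l$. Exchanging the indices if necessary, we may assume that
$B_i=\partial\varphi$ for a difference functional $\varphi$. Write
$Y=Y_i \times Z$, and let $\Phi$ and $\Phi^k$ be the integrals over $Z$
of $\varphi$ and of its two-point approximations $\varphi^k$.

The map $R:=J_{l,\lambda}$ acts on every section $v(y,\cdot)$,
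$y \in Y_i$, as the resolvent of one and the same operator of class
$\cA(Z)$. Hence, by \eqref{eq:jensen}, for all $y,y'$ outside a null
set and all $j \in \cJ$,
\[
  \int_Z j\bigl(Rv(y,z)-Rv(y',z)\bigr)\,dz \leq
  \int_Z j\bigl(v(y,z)-v(y',z)\bigr)\,dz.
\]
Likewise $\int_Z j(Rv(y,z))\,dz \leq \int_Z j(v(y,z))\,dz$, because
$R0=0$. Tonelli's theorem gives
$\Phi^k(Rv) \leq \Phi^k(v) \leq \Phi(v)$, and Fatou's lemma gives
$\Phi(Rv) \leq \Phi(v)$. As $R$ is a contraction of $L_2$, it follows
that
\[
  \Phi_\lambda(Rv) \leq \inf_w
  \Bigl( \Phi(Rw)+\frac{1}{2\lambda}\norm{Rv-Rw}_2^2 \Bigr)
  \leq \Phi_\lambda(v).
\]
By convexity of $\Phi_\lambda$,
\[
  -\lambda\ip{A_{i,\lambda}v}{A_{l,\lambda}v}
  = \ip{A_{i,\lambda}v}{Rv-v}
  \leq \Phi_\lambda(Rv)-\Phi_\lambda(v) \leq 0,
\]
which is (H). \hfill$\square$


\section{Weak solutions}
\label{sec:weak}
In this section we prove Theorem~\ref{thm:weak}. Elements of $V$ are
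extended by zero outside $D$.

\subsection{Integrability of the flux}
The test function below is a smoothed version of the rank of $u(x)$
among the values of $u$ on the line through $x$. It is related to the
use of Steiner symmetrization in \cite{ATDL}.
\begin{prop}
  \label{prop:L1}
  Every energy solution satisfies \eqref{eq:L1}.
\end{prop}
\begin{proof}
  Take $i=1$, write $x=(t,y)$, and let $I$ be an open interval of
  length $\ell_1$ with $D \subset I \times \R^{n-1}$. Let
  $\theta_\varepsilon(s):=\tanh(s/\varepsilon)$,
  $\chi_\delta(s):=\min(1,\abs{s}/\delta)$, and
  \[
    \rho(t,y) := \int_I \theta_\varepsilon\bigl(u(t,y)-u(t',y)\bigr)\,dt',
    \qquad t \in I.
  \]
  Then $\abs{\rho} \leq \ell_1$ and
  $\norm{\partial_l\rho}_{p_l} \leq
  (2\ell_1/\varepsilon)\norm{\partial_lu}_{p_l}$ for all $l$. If $u$ is
  approximated in $V$ by test functions, the corresponding products
  $\chi_\delta(u)\rho$ are Lipschitz continuous, compactly supported in
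  $D$, and bounded in $V$. Hence $\chi_\delta(u)\rho \in V$.

  We insert this function in \eqref{eq:en}. Since
  $\int_{\{\abs{u}<\delta\}} \sigma \cdot \nabla u
  = \int fT_\delta u \leq \delta\norm{f}_1$, we obtain
  \[
    \int \chi_\delta(u)\,\sigma \cdot \nabla\rho
    = \int f\chi_\delta(u)\rho
    - \int \chi_\delta'(u)\rho\,\sigma \cdot \nabla u
    \leq 2\ell_1\norm{f}_1.
  \]
  As $\sigma=0$ a.e.\ on $\{u=0\}$, letting $\delta \to 0$ gives
  $\int \sigma \cdot \nabla\rho \leq 2\ell_1\norm{f}_1$.

  For $l \geq 2$ we symmetrize in $(t,t')$, using that
  $\theta_\varepsilon'$ is even. Omitting $y$ from the notation,
  \[
    \int \sigma_l\,\partial_l\rho = \frac12 \iiint
    \theta_\varepsilon'\bigl(u(t)-u(t')\bigr)
    \bigl(\sigma_l(t)-\sigma_l(t')\bigr)
    \bigl(\partial_lu(t)-\partial_lu(t')\bigr)\,dt'\,dt\,dy,
  \]
  which is nonnegative because $a_l$ is increasing. Therefore
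  \[
    \iint \abs{\sigma_1}\,\abs{\partial_1u}
    \Bigl( \int_I \theta_\varepsilon'\bigl(u(t)-u(t')\bigr)\,dt' \Bigr)
    dt\,dy \leq 2\ell_1\norm{f}_1.
  \]
  For a.a.\ $(t,y)$ the function $u(\cdot,y)$ is differentiable at $t$.
  If its derivative is not zero, the substitution $t'=t+\varepsilon s$
  and Fatou's lemma show that the lower limit of the inner integral, as
  $\varepsilon \to 0$, is at least $2/\abs{\partial_1u(t,y)}$. A second
  application of Fatou's lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
Let $f_k \in L_\infty(D)$ converge to $f$ in $L_1(D)$, with energy
solutions $(u_k,\sigma_k)$, and set
$h_K(s):=\min(1,(2-\abs{s}/K)^+)$.

\smallskip\noindent
\textsc{Step 1.} We prove convergence in measure by the method of
\cite{BBGGPV}. Testing with $T_Ku_k$ gives
\begin{equation}
  \label{eq:TK}
  \sum_i \int \abs{\partial_iT_Ku_k}^{p_i} = \int f_kT_Ku_k \lesssim K.
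\end{equation}
By Poincar\'e's inequality in the first variable, the set
$\{\abs{u_k} \geq K\}$ has measure $\lesssim K^{1-p_1}$. Hence $(u_k)$
and $(\nabla u_k)$ are bounded in measure. Moreover,
\[
  \int_{\{\abs{u_k-u_l}<2K\}} (\sigma_k-\sigma_l) \cdot \nabla(u_k-u_l)
  \leq 2K\norm{f_k-f_l}_1.
\]
The integrand is nonnegative. It is bounded below by a positive
constant depending only on $K$, $\varepsilon$ and the exponents on the
set where $\abs{u_k}$, $\abs{u_l}$, $\abs{\nabla u_k}$,
$\abs{\nabla u_l}$ are less than $K$ and
$\abs{\nabla u_k-\nabla u_l} \geq \varepsilon$. Thus $(\nabla u_k)$ and
$(\sigma_k)$ converge in measure.

For $z:=h_K(u_k)T_1(u_k-u_l)$ one has
\[
  \partial_1z = h_K(u_k)\,\partial_1T_1(u_k-u_l)
  + T_1(u_k-u_l)\,h_K'(u_k)\,\partial_1u_k.
\]
For fixed $K \geq 1$ the first term is bounded in $L_{p_1}$ by
\eqref{eq:TK}, and it tends to zero in measure as $k,l \to \infty$. The
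second has $L_{p_1}$ norm $\lesssim K^{1/p_1-1}$. By Poincar\'e's
inequality, $\limsup_{k,l} \norm{z}_1 \lesssim K^{1/p_1-1}$. As $K$ is
arbitrary, $(u_k)$ converges in measure.

Interlacing two sequences of data shows that the limit $(u,\sigma)$
depends only on $f$. By \eqref{eq:TK}, $T_Ku_k \to T_Ku$ weakly in $V$.
On $\{\abs{u}<K\}$ the weak limit of $\nabla T_Ku_k$ coincides with the
limit in measure of $\nabla u_k$, whence
$\sigma_i=a_i(\partial_iT_Ku)$ there.

\smallskip\noindent
\textsc{Step 2.} Proposition~\ref{prop:L1} and Fatou's lemma give
\eqref{eq:L1}. Let $\zeta \in C_c^\infty(D)$. Testing with
$\zeta h_K(u_k)$ and using the identity in \eqref{eq:TK},
\[
  \abs[\Big]{\int h_K(u_k)(\sigma_k \cdot \nabla\zeta - f_k\zeta)}
  \leq \frac{\norm{\zeta}_\infty}{K} \int f_kT_{2K}u_k.
\]
By \eqref{eq:TK} the sequence $(h_K(u_k)\sigma_k)_k$ is uniformly
integrable, so the same inequality holds for $u$, $\sigma$ and $f$.
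Since $\sigma$ is integrable, we can let $K \to \infty$ by dominated
convergence. The right-hand side tends to zero, and we obtain
$\int \sigma \cdot \nabla\zeta=\int f\zeta$. \hfill$\square$


\section{Strong solutions}
\label{sec:strong}
We prove Theorem~\ref{thm:strong} by first treating a regularized
equation and then passing to the limit by convex duality.

\subsection{The regularized equation}
In this subsection $O$ is a bounded convex domain with smooth boundary.
The functions $b_1,\ldots,b_n \in C^1(\R)$ vanish at zero, and their
derivatives lie between two positive constants. On
$X:=W^{2,2}(O) \cap W_0^{1,2}(O)$ we set
\[
  C_iv := -\partial_i\bigl(b_i(\partial_iv)\bigr)
  = -b_i'(\partial_iv)\,\partial_i^2v.
\]
By the classical difference quotient argument (see
\cite[Chapter~4]{LU}), for each $f \in L_2(O)$ the variational solution
$u \in W_0^{1,2}(O)$ to $\sum_i C_iu=f$ belongs to $X$. The next lemma
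replaces (H). For linear $b_i$ it is well known (cf.\
\cite[Chapter~3]{Gri}).

\begin{lemma}
  \label{lm:angle}
  One has $\ip{C_iv}{C_lv} \geq 0$ for all $v \in X$ and all $i,l$.
\end{lemma}
\begin{proof}
  It is enough to take $i=1$ and $l=2$. The maps $C_i:X \to L_2(O)$ are
  continuous, so by density we may assume that
  $v \in C^\infty(\overline{O})$. Every nonempty section of $O$ by a
  plane parallel to the first two axes is a smooth convex domain. By
  Fubini's theorem we may thus assume that $n=2$.

  With $\gamma(\xi):=b_1'(\xi_1)b_2'(\xi_2)$ one has
  $C_1v\,C_2v \geq \gamma(\nabla v)\det\nabla^2v$. We show that the
  right-hand side has nonnegative integral for every continuous
  $\gamma \geq 0$. By approximation we may take $\gamma$ smooth. The
  function $\Gamma(\xi):=\int_0^1 t\gamma(t\xi)\,dt$ is nonnegative and
  satisfies $2\Gamma+\xi \cdot \nabla\Gamma=\gamma$. Hence the form
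  \[
    \omega:=\Gamma(\xi)(\xi_1\,d\xi_2-\xi_2\,d\xi_1)
  \]
  has differential $\gamma\,d\xi_1 \wedge d\xi_2$. On $\partial O$ one
  has $\nabla v=(\partial_\nu v)\nu$ and
  $\nu_1\,d\nu_2-\nu_2\,d\nu_1=\varkappa\,ds$, where $\nu$ is the outer
  normal and $\varkappa \geq 0$ is the curvature. Stokes' theorem,
  applied to the pull-back of $\omega$ by $\nabla v$, gives
  \[
    \int_O \gamma(\nabla v)\det\nabla^2v
    = \int_{\partial O} \Gamma(\nabla v)(\partial_\nu v)^2\varkappa\,ds
    \geq 0. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lm:reg}
  For every $u \in X$ the family $C_1u,\ldots,C_nu$ is decomposable.
\end{lemma}
\begin{proof}
  Let $\tau>0$, let $\hat b_i$ be the primitive of $b_i$ vanishing at
  zero, and let $v$ minimize
  \[
    \int_O \Bigl( \sum_i \hat b_i(\partial_iv)+\tau\abs{v-u} \Bigr)
  \]
  on $W_0^{1,2}(O)$. The second term is continuous on $L_2(O)$. Hence
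  $\sum_i C_iv=h$ in the variational sense for some
  $h \in \tau\sgn(u-v)$, and in particular $v \in X$. With $w:=u-v$ and
  $h_i:=C_iv$, condition (ii) holds, and (i) is Lemma~\ref{lm:angle}.

  The first and second derivatives of $w$ vanish a.e.\ on $\{w=0\}$, so
  the left-hand side of (iii) is zero. Its right-hand side is the
  limit, as $\delta \to 0$, of
  \[
    \frac1\delta \int_O (C_iu-C_iv)\,T_\delta w
    = \frac1\delta \int_{\{\abs{w}<\delta\}}
    \bigl(b_i(\partial_iu)-b_i(\partial_iv)\bigr)\partial_iw \geq 0.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
\textsc{Step 1.} Assume that $f$ is bounded. Let $(D_k)$ be an
increasing sequence of smooth convex domains with union $D$. Define
$a_{i,k} \in C^1(\R)$ by
\[
  a_{i,k}(0)=0, \qquad a_{i,k}'=\min\bigl(k,\max(1/k,a_i')\bigr).
\]
Let $j_{i,k}$ and $j_i$ be the primitives of $a_{i,k}$ and $a_i$ that
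vanish at zero. The functions $a_{i,k}$ and their inverses converge
locally uniformly, hence $j_{i,k} \to j_i$ and $j_{i,k}^* \to j_i^*$
locally uniformly. Moreover $\abs{s}^r \lesssim 1+sa_{i,k}(s)$
uniformly in $k$, where $r:=\min(2,p_1,\ldots,p_n)>1$.

Let $u_k$ solve the regularized equation with $O=D_k$ and
$b_i=a_{i,k}$. Set $\sigma_{i,k}:=a_{i,k}(\partial_iu_k)$ and
$g_{i,k}:=-\partial_i\sigma_{i,k}$ in $D_k$, and extend all these
functions by zero. Testing with $u_k$ shows that $(u_k)$ is bounded in
$W_0^{1,r}(D)$. By Lemma~\ref{lm:reg} and Proposition~\ref{prop:key},
the $g_{i,k}$ satisfy $(\mathrm{S}_q)$ for $1<q\leq 2$, as well as
\eqref{eq:tail}.

On almost every chord of $D_k$ parallel to the $i$-th axis,
$\sigma_{i,k}$ is absolutely continuous. It vanishes somewhere on the
chord, because $\partial_iu_k$ has mean zero there. Therefore
\begin{equation}
  \label{eq:chord}
  \abs{\sigma_{i,k}} \leq \int_\R \abs{g_{i,k}}\,dx_i \qquad \text{a.e.},
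\end{equation}
and $(\sigma_{i,k})_k$ is bounded in $L_2(D)$. Along a subsequence,
$u_k \to u$ weakly in $W_0^{1,r}(D)$, while
$\sigma_{i,k} \to \sigma_i$ and $g_{i,k} \to g_i$ weakly in $L_2(D)$.
Then $g_i=-\partial_i\sigma_i$ and $\sum g_i=f$ in $D$. By weak lower
semicontinuity the $g_i$ satisfy $(\mathrm{S}_q)$ and \eqref{eq:tail}.

\smallskip\noindent
\textsc{Step 2.} We show that $(u,\sigma)$ is the energy solution. For
all $\xi_i,\eta_i \in L_\infty(D)$,
\begin{align*}
  \int fu_k
  &= \sum_i \int \bigl( j_{i,k}(\partial_iu_k)+j_{i,k}^*(\sigma_{i,k}) \bigr)\\
  &\geq \sum_i \int \bigl( \eta_i\,\partial_iu_k-j_{i,k}^*(\eta_i)
    +\xi_i\,\sigma_{i,k}-j_{i,k}(\xi_i) \bigr).
\end{align*}
Letting $k \to \infty$ and then taking the supremum over $\xi_i$ and
$\eta_i$, we get
\begin{equation}
  \label{eq:fen}
  \sum_i \int \bigl( j_i(\partial_iu)+j_i^*(\sigma_i) \bigr)
  \leq \int fu.
\end{equation}
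In particular $\partial_iu \in L_{p_i}$ and
$\sigma_i \in L_{p_i/(p_i-1)}$. Since $D$ is convex, we can shrink the
support of $u$ by a homothety and mollify, which shows that $u \in V$.
By density \eqref{eq:en} holds, so
$\int fu=\int \sigma \cdot \nabla u$. Thus \eqref{eq:fen} forces
equality a.e.\ in Young's inequality, that is,
$\sigma_i=a_i(\partial_iu)$.

\smallskip\noindent
\textsc{Step 3.} For general $f$, let now $(u_k,\sigma_k)$ be the
energy solution with datum $T_kf$, and
$g_{i,k}:=-\partial_i\sigma_{i,k}$. By the previous steps,
\[
  \sup_k \int (\abs{g_{i,k}}-K)^+ \leq 4\int \Theta_K(\abs{f}).
\]
The right-hand side tends to zero as $K \to \infty$, by dominated
convergence. So $(g_{i,k})_k$ is uniformly integrable, and along a
subsequence it converges weakly in $L_1(D)$ to some $g_i$.

The argument for \eqref{eq:chord} applies to these solutions too, and
gives
\[
  \int_D (\abs{\sigma_{i,k}}-\ell_iK)^+ \leq
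  \ell_i \int_D (\abs{g_{i,k}}-K)^+.
\]
Hence $(\sigma_k)$ is uniformly integrable. By Theorem~\ref{thm:weak}
and Vitali's theorem, it converges in $L_1$ to the flux $\sigma$ of the
generalized solution. Therefore
$-\partial_i\sigma_i=g_i \in L_1(D)$. If $f \in L_q(D)$, then
$(\mathrm{S}_q)$ passes to the limit by weak lower semicontinuity.
\hfill$\square$


\section{The case $q>2$}
\label{sec:ce}
We prove Theorem~\ref{thm:ce} by perturbing the solution $u=xy$ in the
hodograph plane, where the homogeneous equation is linear. Let
$a(s):=\abs{s}^{p-2}s$ and $b(s):=a'(s)=(p-1)\abs{s}^{p-2}$.

\smallskip\noindent
\textsc{Step 1.} Choose functions $\alpha$ and $\beta$ with compact
support in $(-1,1)$, smooth away from zero, such that near zero
\[
  \alpha(s)=\frac{p-1}{p(p+1)}\,s\abs{s}^p, \qquad
  \beta(s)=\frac1p\abs{s}^p.
\]
Then $\alpha \in C^2(\R)$ and $\beta \in C^1(\R)$. The functions
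$\alpha_0:=\alpha''/b$ and $\beta_0:=\beta''/b$ extend smoothly to
$\R$, with $\alpha_0(s)=s$ and $\beta_0(s)=1$ near zero. Let
\[
  P(\xi,\eta):=\alpha(\xi)\beta_0(\eta)-\alpha_0(\xi)\beta(\eta),
  \qquad Q(\xi,\eta):=b(\xi)b(\eta).
\]
Off the axes $P_{\xi\xi}=b(\xi)s_1$ and $P_{\eta\eta}=b(\eta)s_2$, with
the bounded functions
\[
  s_1=\alpha_0(\xi)\beta_0(\eta)-\frac{\alpha_0''(\xi)}{b(\xi)}\beta(\eta),
  \qquad
  s_2=\alpha(\xi)\frac{\beta_0''(\eta)}{b(\eta)}-\alpha_0(\xi)\beta_0(\eta).
\]
Near the origin $s_1=-s_2=\xi$. The function
\[
  Q\,(s_1+s_2)
  = b(\xi)\alpha(\xi)\beta_0''(\eta)-\alpha_0''(\xi)b(\eta)\beta(\eta)
\]
is bounded, because $b\alpha$ and $b\beta$ are bounded when $p>1$. Also
$P_{\xi\eta}$ is bounded and continuous.

Set $W:=\xi\eta+\varepsilon P$ and $M:=W_{\xi\eta}$. We fix
$\varepsilon>0$ so small that $1/2 \leq M \leq 2$ and, off the axes,
\begin{equation}
  \label{eq:det}
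  \Lambda := -\det\nabla^2W
  = M^2+\varepsilon^2Qs_1^2-\varepsilon^2s_1Q\,(s_1+s_2) \geq \frac12.
\end{equation}

\smallskip\noindent
\textsc{Step 2.} We claim that
$\Psi:=\nabla W=(\eta+\varepsilon P_\xi,\ \xi+\varepsilon P_\eta)$ is a
homeomorphism of $\R^2$. Fix $x \in \R$. Since $P_\xi$ is of class
$C^1$ and $M \geq 1/2$, the equation $W_\xi(\xi,\eta)=x$ has a unique
solution $\eta=\eta(\xi)$. It is of class $C^1$, with
$\eta'=-W_{\xi\xi}/M$.

The function $y(\xi):=W_\eta(\xi,\eta(\xi))$ is continuous. Where
$\eta(\xi) \neq 0$ it has derivative $\Lambda/M>0$; here
\eqref{eq:det} extends by continuity to points with $\xi=0$,
$\eta \neq 0$. Where $\eta(\xi)=0$ one has $y(\xi)=\xi$, because
$P_\eta(\xi,0)=0$. Hence $y$ is strictly increasing. It is onto, as
$y(\xi)-\xi$ is bounded. So $\Psi$ is a continuous bijection. It equals
$(\xi,\eta) \mapsto (\eta,\xi)$ outside $(-1,1)^2$, and the claim
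follows.

The coordinate axes are mapped onto the $C^1$ curves $\{y=0\}$ and
$\{x=\varepsilon\alpha'(y)\}$. We call their union $\Sigma$.

\smallskip\noindent
\textsc{Step 3.} Define
\[
  u(x,y):=x\xi+y\eta-W(\xi,\eta), \qquad (\xi,\eta)=\Psi^{-1}(x,y).
\]
Outside $\Sigma$ the function $u$ is smooth, with
$\nabla u=(\xi,\eta)$ and $\nabla^2u=(\nabla^2W)^{-1}$. As $u$ and
$\Psi^{-1}$ are continuous across $\Sigma$, we have $u \in C^1(\R^2)$.
The flux $\sigma=(a(\xi),a(\eta))$ is continuous, and outside $\Sigma$
\begin{equation}
  \label{eq:g}
  -\partial_1\sigma_1=\frac{\varepsilon Qs_2}{\Lambda}, \qquad
  -\partial_2\sigma_2=\frac{\varepsilon Qs_1}{\Lambda}.
\end{equation}
By Step~1 the sum $f$ of these two functions is bounded and vanishes
near the origin. Apply the divergence theorem on the four regions
$\{\pm y>\delta,\ \pm(x-\varepsilon\alpha'(y))>\delta\}$ and let
$\delta \to 0$. The boundary terms cancel by continuity of $\sigma$, so
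$-\dv\sigma=f$ in the sense of distributions.

Outside $(-1,1)^2$ one has $u=xy$. Choose $Z \in C^1([-3,3])$ such that
$Z(t)=t$ on $[-2,2]$, $Z(\pm3)=0$, and $a(Z')$ is Lipschitz continuous.
Redefine $u:=Z(x)Z(y)$ on $\overline{D} \setminus (-1,1)^2$. This does
not change $u$ on $[-2,2]^2$. For the product function
$\sigma_1=a(Z'(x))a(Z(y))$, so $\partial_1\sigma_1$ is bounded, and
likewise $\partial_2\sigma_2$. Thus $u \in C^1(\overline{D})$ vanishes
on $\partial D$, and it is the energy solution for a bounded datum $f$.

\smallskip\noindent
\textsc{Step 4.} For small $\delta>0$ let
\[
  E:=\bigl\{(\xi,\eta):\ 0<\xi<\delta,\ 0<\eta<\xi^{p/(2-p)}\bigr\}.
\]
On $E$ one has $s_1=-s_2=\xi$ and $Q\xi^2 \geq (p-1)^2$, hence
$\Lambda \lesssim Q\xi^2$. By \eqref{eq:g} and the change of variables
formula,
\begin{align*}
  \int_{\Psi(E)} \abs{\partial_1\sigma_1}^q\,dx\,dy
  &= \int_E (\varepsilon Q\xi)^q\Lambda^{1-q}\,d\xi\,d\eta\\
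  &\gtrsim \int_E Q\,\xi^{2-q}\,d\xi\,d\eta
  = (p-1)\int_0^\delta \xi^{\frac{p}{2-p}-q}\,d\xi.
\end{align*}
The last integral diverges if $q \geq 2/(2-p)$. For a given $q>2$ this
is the case when $p \leq 2-2/q$.

Finally, let $A_1=\partial\Phi_1$ and $A_2=\partial\Phi_2$ be the
liftings to $D$ of the Dirichlet $p$-Laplacian on $(-3,3)$. They
satisfy the hypotheses of Theorem~\ref{thm:prod}. Any solution to
$v+A_1^{(q)}v+A_2^{(q)}v \ni u+f$ minimizes the strictly convex
functional $\frac12\norm{v}_2^2+\Phi_1(v)+\Phi_2(v)-\ip{u+f}{v}$ on its
domain $L_2(D) \cap V$, and so does $u$. Hence $v=u$ and
$\partial_1\sigma_1 \in L_q(D)$, which is impossible if
$q \geq 2/(2-p)$. For such $q$ the sum $A_1^{(q)}+A_2^{(q)}$ is
therefore not $m$-accretive. \hfill$\square$

\begin{rmk}
  The interval $(1,2]$ is thus exactly the set of $q>1$ for which the
  conclusion holds for all exponents. For \emph{fixed}
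  $p_1,\ldots,p_n$ we do not know for which $q>2$ the assumption
  $f \in L_q$ implies that each $\partial_i\sigma_i$ is locally in
  $L_q$. In particular, we do not know whether $2/(2-p)$ is the exact
  threshold in the setting of Theorem~\ref{thm:ce}.
\end{rmk}


\begin{thebibliography}{99}

\bibitem{ATDL} A.~Alvino, G.~Trombetti, J.~I. D\'iaz, and P.-L. Lions,
  \emph{Elliptic equations and Steiner symmetrization}, Comm. Pure
  Appl. Math. \textbf{49} (1996), 217--236.

\bibitem{ACCFM} C.~A. Antonini, A.~Cianchi, G.~Ciraolo, A.~Farina, and
  V.~Maz'ya, \emph{Global second-order estimates in anisotropic
    elliptic problems}, arXiv:2307.03052.

\bibitem{Bar} V.~Barbu, \emph{Nonlinear semigroups and differential
    equations in Banach spaces}, Noordhoff, Leiden, 1976.

\bibitem{BBGGPV} Ph.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy,
  M.~Pierre, and J.~L. V\'azquez, \emph{An $L^1$-theory of existence
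    and uniqueness of solutions of nonlinear elliptic equations}, Ann.
  Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall, \emph{Completely
    accretive operators}, Semigroup theory and evolution equations
  (Delft, 1989), Dekker, New York, 1991, pp.~41--75.

\bibitem{BGM} L.~Boccardo, T.~Gallou\"et, and P.~Marcellini,
  \emph{Anisotropic equations in $L^1$}, Differential Integral
  Equations \textbf{9} (1996), 209--212.

\bibitem{BBL} P.~Bousquet, L.~Brasco, and C.~Leone, \emph{Singular
    orthotropic functionals with nonstandard growth conditions},
  arXiv:2211.07308.

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et
    semi-groupes de contractions dans les espaces de Hilbert},
  North-Holland, Amsterdam, 1973.

\bibitem{BCP} H.~Brezis, M.~G. Crandall, and A.~Pazy,
  \emph{Perturbations of nonlinear maximal monotone sets in Banach
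    space}, Comm. Pure Appl. Math. \textbf{23} (1970), 123--144.

\bibitem{BS} H.~Brezis and W.~A. Strauss, \emph{Semi-linear
    second-order elliptic equations in $L^1$}, J. Math. Soc. Japan
  \textbf{25} (1973), 565--590.

\bibitem{BSdec} \emph{The Br\'ezis--Strauss decomposition and its
    applications}, preprint, 2026, arXiv:2612.06870.

\bibitem{Bur} D.~L. Burkholder, \emph{Explorations in martingale theory
    and its applications}, Lecture Notes in Math., vol.~1464, Springer,
  Berlin, 1991, pp.~1--66.

\bibitem{CM} A.~Cianchi and V.~Maz'ya, \emph{Second-order two-sided
    estimates in nonlinear elliptic problems}, Arch. Ration. Mech.
  Anal. \textbf{229} (2018), 569--599.

\bibitem{DPG} G.~Da~Prato and P.~Grisvard, \emph{Sommes d'op\'erateurs
    lin\'eaires et \'equations diff\'erentielles op\'erationnelles},
  J. Math. Pures Appl. \textbf{54} (1975), 305--387.

\bibitem{DKM} C.~De~Filippis, T.~Kuusi, and G.~Mingione,
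  \emph{Nonlinear Calder\'on--Zygmund theorems}, arXiv:2612.00590.

\bibitem{DV} G.~Dore and A.~Venni, \emph{On the closedness of the sum
    of two closed operators}, Math. Z. \textbf{196} (1987), 189--201.

\bibitem{GMS} S.~Geiss, S.~Montgomery-Smith, and E.~Saksman, \emph{On
    singular integral and martingale transforms}, Trans. Amer. Math.
  Soc. \textbf{362} (2010), 553--575.

\bibitem{Gri} P.~Grisvard, \emph{Elliptic problems in nonsmooth
    domains}, Pitman, Boston, 1985.

\bibitem{KW} N.~J. Kalton and L.~Weis, \emph{The $H^\infty$-calculus
    and sums of closed operators}, Math. Ann. \textbf{321} (2001),
  319--345.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva, \emph{Linear and
    quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{Mar} C.~Marinelli, \emph{On well-posedness of semilinear
    stochastic evolution equations on $L_p$ spaces}, arXiv preprint,
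  2015.

\bibitem{Ose} A.~Os\c{e}kowski, \emph{Sharp martingale and
    semimartingale inequalities}, Birkh\"auser, Basel, 2012.

\bibitem{OSS} Y.~Ouyang, D.~Spector, and C.~B. Stockdale, \emph{A
    dimension-free weak-type $(1,1)$ bound for the vector Riesz
    transform on $\mathbb{R}^n$}, arXiv:2608.18068.

\end{thebibliography}

\end{document}
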